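# A short proof that operators in a factor are products of two irreducible operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Shen, Shi and Wang proved that every operator in a factor with separable predual is a product of two irreducible operators, except for the zero matrix of odd size at least 3. We give a short proof by two direct constructions, one for infinite factors and one for finite factors. Neither construction involves the reducing projections of the given operator. The same formulas also give factorizations into two generators.

## 1. Introduction

Throughout, $M\subseteq B(H)$ is a factor with separable predual, and $W^*(X)$ is the unital von Neumann algebra generated by $X$. An operator $X\in M$ is *irreducible* in $M$ if $W^*(X)'\cap M=\mathbb C1$. This property is preserved by taking adjoints, conjugating by unitaries of $M$, adding scalars, and multiplying by nonzero scalars.

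Radjavi [7] proved that every operator on a separable Hilbert space is a sum of two irreducible operators. This was extended to factors by Shen and Shi [8], and to von Neumann algebras with separable predual in [1]. The multiplicative analogue is the following.

**Theorem** (Ma–Shen–Shi–Wang [5]). *An operator $T\in M$ is a product of two irreducible operators in $M$, unless $T=0$ and $M\cong M_{2n+1}(\mathbb C)$ for some $n\ge1$. In that case it is not such a product.*

**The previous proof.** To my knowledge, the proof in [5] is the only one so far. It decomposes $T$ along projections of $W^*(T)'\cap M$, factors the summands, and glues the factorizations together. This takes eleven lemmas and three propositions, with separate arguments for types I, II$_1$, II$_\infty$ and III. Summands with closed range, zero summands and infinite families of summands each need their own gluing construction.

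**What is new.** We give a proof of the full theorem that uses three short lemmas. It needs no analysis of $W^*(T)'\cap M$, no gluing, and no Rosenblum theorem. We write $T=XY$ so that the projections of a block decomposition can be read off from $XX^*$, and likewise from $Y^*Y$. A single block row or column then forces irreducibility, whatever the other entries are, and those other entries are used to make the product equal to $T$.

The proof occupies Sections 2–4. Section 5 shows that it also yields a stronger conclusion, with generators in place of irreducible operators.

**Background.** We write $\sim$ and $\precsim$ for Murray–von Neumann equivalence and subequivalence. We use the following textbook facts (see [4]).

* **(a)** If $M$ is infinite, every projection equivalent to $1$ is a sum of two projections equivalent to $1$.
* **(b)** If $M$ is finite, $p\sim q$ and $x\in pMq$, then $x=v|x|$ for some $v\in M$ with $v^*v=q$ and $vv^*=p$. In particular, an element of $pMp$ that is bounded below on $pH$ is invertible in $pMp$.
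* **(c)** A maximal abelian $*$-subalgebra of a II$_1$ factor has no minimal projections, so it contains a projection of trace $1/2$.

As in [5], we also need irreducible operators to exist.

* **(E)** Every factor with separable predual contains an irreducible operator [9].

This applies to every nonzero corner $pMp$. By adding a scalar, we may take the operator to be invertible. A short direct proof of (E) is included in the Appendix, so that the theorem rests on textbook material only.

## 2. One block row is enough

The following criterion is of a familiar kind; compare [5, Lemma 2.5] and the proof of [9, Theorem 2.1].

**Lemma 1.** *Let $X\in M$, and let $p_1,\dots,p_k\in W^*(X)$ be projections with sum $1$ and $p_1\neq0$. Suppose that $p_1Xp_1$ is irreducible in $p_1Mp_1$, and that $p_1Xp_j$ is injective on $p_jH$ for each $j\ne1$. Then $X$ is irreducible in $M$.*

*Proof.* Let $z\in W^*(X)'\cap M$. Then $z$ commutes with every $p_j$, and $zp_1$ commutes with $p_1Xp_1$ and its adjoint. So $zp_1\in\mathbb Cp_1$. After subtracting a scalar from $z$, we may assume $zp_1=0$. For $j\neq 1$ we then have
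$$(p_1Xp_j)(zp_j)=zp_1Xp_j=0,$$
and injectivity gives $zp_j=0$. Hence $z=0$. ∎

## 3. Infinite factors

In an infinite factor, one large free block column suffices to make an operator irreducible. We fill part of that column with a defect operator, as in Halmos's unitary dilation.

**Lemma 2.** *Let $M$ be infinite, let $p\sim1$ be a projection, and let $C\in M$ satisfy $Cp=0$. Then $C+Z$ is irreducible for some $Z\in Mp$.*

*Proof.* By (a), write $p=q+r$ with $q\sim r\sim1$. Choose

* an irreducible operator $a$ in $qMq$;
* a partial isometry $v\in M$ with $v^*v\le q$ and $vv^*=1-q$;
* an isometry $s\in M$ with $ss^*=r$.

Put
$$B=C+a+v,\qquad X=B+\bigl(\|B\|^2 1-BB^*+q\bigr)^{1/2}s^*.$$
Then $X-C\in Mp$. Since $Bs=0$ and $s^*s=1$, we have $XX^*=\|B\|^21+q$, so $q\in W^*(X)$.

Also $Xq=a+v$. Thus $qX^*q=a^*$ is irreducible in $qMq$, and $qX^*(1-q)=v^*$ is isometric on $(1-q)H$. By Lemma 1, $X^*$ is irreducible, and hence so is $X$. ∎

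**Proof of the Theorem for infinite $M$.** Write $1=p_0+p_1+p_2$ with each $p_j\sim1$, and let $s\in M$ be an isometry with $ss^*=p_0$. By Lemma 2, there are $Z_1\in Mp_1$ and $Z_2\in Mp_2$ such that $Ts^*+Z_1$ and $s^*+Z_2$ are irreducible. Since the $p_j$ are mutually orthogonal,
$$(Ts^*+Z_1)(s^*+Z_2)^*=Ts^*s=T.\qquad ∎$$

## 4. Finite factors

Here we use the fact that the blocks of a generic unitary have full rank.

**Lemma 3.** *Let $M$ be finite and let $q\precsim p$ be projections. The unitaries $w\in M$ for which $pwq$ is bounded below on $qH$ form a norm-open dense subset of the unitary group of $M$.*

*Proof.* Openness is clear. For density, we may replace $p$ by a subprojection and assume $p\sim q$. Given a unitary $w$, use (b) to write $pwq=vk$, where $0\le k\le q$, $v^*v=q$ and $vv^*=p$. Consider the unitaries
$$w_\varepsilon=w\exp\bigl(\varepsilon(w^*v-v^*w)\bigr)=w+\varepsilon(v-wv^*w)+O(\varepsilon^2).$$
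Since $v^*=qv^*p$, we have $p(wv^*w)q=(vk)v^*(vk)=vk^2$. Therefore
$$pw_\varepsilon q=v\,(\varepsilon q+k-\varepsilon k^2)+O(\varepsilon^2).$$
For $0<\varepsilon\le1$, the operator in parentheses is at least $\varepsilon q$. So $pw_\varepsilon q$ is bounded below on $qH$ for all small $\varepsilon>0$, and $w_\varepsilon\to w$ as $\varepsilon\to 0$. ∎

**Proof of the Theorem for finite $M$.** If $M=\mathbb C$, every operator is irreducible. So assume that $M\neq\mathbb C$, and that $T\ne0$ if $M$ is a matrix algebra of odd size.

*Step 1: the blocks.* By (b), $T=uh$ with $u$ unitary and $h=|T|$. Choose projections $p_1,p_2,p_3$ that commute with $h$, have sum $1$, and satisfy $p_1\sim p_2$, as follows.

* In type II$_1$, apply (c) to a maximal abelian $*$-subalgebra containing $h$, and take $p_3=0$.
* In a matrix algebra, split an orthonormal eigenbasis of $h$ into two equal parts. If the size is odd, first set aside one basis vector with positive eigenvalue, and let $p_3$ be the projection onto its span. Otherwise take $p_3=0$.

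Put $h_j=hp_j$. If $p_3=0$, the third block is simply absent in what follows.

*Step 2: a generic unitary.* Let $\Omega$ be the set of unitaries $w\in M$ such that $p_iwp_j$ is bounded below on $p_jH$ for all $i\in\{1,2\}$ and $j\in\{1,2,3\}$. By Lemma 3, $\Omega$ is open and dense, so it meets $\Omega u^*$. Fix $w$ such that both $w$ and $wu$ lie in $\Omega$.

For $i=1,2$, choose an invertible irreducible operator $a_i$ in $p_iMp_i$. Taking inverses in these corners, as (b) permits, set
$$c_1=a_1(p_1wup_1)^{-1},\qquad c_2=a_2(p_2wp_2)^{-1}.$$

*Step 3: the factorization.* For $t>0$, define block diagonal operators with respect to $p_1,p_2,p_3$ by
$$
\begin{aligned}
D&=\operatorname{diag}\bigl(t\,c_1,\ \ t^{-1}h_2(c_2^*)^{-1},\ \ h_3^{1/2}\bigr),\\
E&=\operatorname{diag}\bigl(t^{-1}h_1(c_1^*)^{-1},\ \ t\,c_2,\ \ h_3^{1/2}\bigr).
\end{aligned}
$$
Then $DE^*=h$, so
$$T=(uDw)(Ew)^*.$$
Since $uDw=u(Dwu)u^*$, it suffices to show that $Dwu$ and $Ew$ are irreducible for large $t$.

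*Step 4: irreducibility.* The operator $(Dwu)(Dwu)^*=DD^*$ is block diagonal. As $t\to\infty$, the spectrum of its first block tends to $\infty$, because $c_1$ is invertible. The spectrum of its second block tends to $0$, and its third block is a fixed positive scalar. For large $t$ these spectra are pairwise disjoint. Then $p_1,p_2,p_3$ are spectral projections of $DD^*$, and so they belong to $W^*(Dwu)$.

The first block row of $Dwu$ has entries
$$p_1(Dwu)p_j=t\,c_1\,(p_1wup_j).$$
For $j=1$ this is $ta_1$, which is irreducible in $p_1Mp_1$. For $j\ne1$ it is injective on $p_jH$, because $wu\in\Omega$. By Lemma 1, $Dwu$ is irreducible.

The same argument, with the indices $1$ and $2$ exchanged, applies to $Ew$. Indeed, $(Ew)(Ew)^*=EE^*$, and the second block row of $Ew$ has entries $t\,c_2(p_2wp_j)$, with diagonal entry $ta_2$.

*The exceptional case.* This is a rank count, as in [5]. Suppose that $XY=0$ in $M_{2n+1}(\mathbb C)$, with $n\ge1$. Then $\operatorname{rank}X+\operatorname{rank}Y\le2n+1$, so one of the two matrices, call it $Z$, has rank at most $n$. Both $\ker Z$ and $\ker Z^*$ have dimension at least $n+1$, so they contain a common line. The projection onto this line is not scalar and commutes with $Z$ and $Z^*$. Hence $Z$ is not irreducible. ∎

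This completes the proof of the Theorem.

## 5. A by-product: products of two generators

Call $X$ a *generator* of $M$ if $W^*(X)=M$. Every generator is irreducible. Behncke [2] showed that every operator is a sum of two generators in a separably acting von Neumann algebra with no type II$_1$ summand. Our formulas give a multiplicative version for factors.

**Corollary.** *If $M$ is of type II$_1$, assume that $pMp$ has a generator for a projection $p$ of trace $1/2$. For the other types, make no assumption. Then the two irreducible operators in the Theorem can be chosen to be generators of $M$.*

*Proof.* Suppose that, in Lemma 1, $p_1Xp_1$ generates $p_1Mp_1$. Let $v_1=p_1$, and for $j\ne1$ let $v_j\in W^*(X)$ be the partial isometry in the polar decomposition of $p_1Xp_j$. Then $v_j^*v_j=p_j$ and $v_jv_j^*\le p_1$. For every $x\in M$,
$$p_ixp_j=v_i^*(v_ixv_j^*)v_j\in v_i^*(p_1Mp_1)v_j\subseteq W^*(X).$$
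So $X$ generates $M$.

It therefore suffices to choose $a$ in Section 3, and $a_1,a_2$ in Section 4, to be generators of their corners. For matrix algebras, take an invertible Jordan block. For infinite factors, use Wogen's theorem [10] that every properly infinite von Neumann algebra on a separable Hilbert space has a generator. In type II$_1$, use the hypothesis and add a scalar to get invertibility. ∎

The recent preprint [6] states that every II$_1$ factor with separable predual has a generator. Granting that result, the hypothesis of the Corollary always holds. Nothing else in this paper depends on [6].

## Appendix. A direct proof of (E)

In [9], (E) is deduced from single generation theorems and Popa's theorem on irreducible hyperfinite subfactors. The following argument avoids both. Its $G_\delta$ step is Halmos's [3].

Let $A\subseteq M$ be a maximal abelian $*$-subalgebra. By separability, $A=W^*(a)$ for some self-adjoint $a$. For $x$ in the real Banach space $M_{sa}$ of self-adjoint elements, put
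$$C(x)=A\cap\{x\}'=W^*(a+ix)'\cap M.$$
We claim that, for each $y\in M_{sa}$, the set
$$G_y=\{x\in M_{sa}:C(x)\subseteq C(y)\}$$
is a dense $G_\delta$. Given the claim, choose self-adjoint $y_1,y_2,\dots$ generating $M$. By Baire's theorem there is $x\in\bigcap_nG_{y_n}$. Then $C(x)$ lies in the center of $M$, so $a+ix$ is irreducible.

*$G_y$ is a $G_\delta$.* The unit ball of $A$ is weak\* compact and metrizable. Its elements outside $C(y)$ form a relatively open set, which is therefore a countable union of compact sets $K_m$. The complement of $G_y$ is the union of the sets
$$F_m=\{x\in M_{sa}: bx=xb\text{ for some }b\in K_m\}.$$
Each $F_m$ is norm closed. Indeed, if $x_k\to x$ in norm and $b_k\in K_m$ commutes with $x_k$, then any weak\* cluster point of $(b_k)$ lies in $K_m$ and commutes with $x$.

*$G_y$ is dense.* Fix $x\in M_{sa}$. It suffices to show that $S=\{t\in\mathbb R:x+ty\notin G_y\}$ is countable.

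For $t\in S$, choose a projection $e_t\in C(x+ty)\setminus C(y)$, and define $\Phi_t(z)=e_tz(1-e_t)$ for $z\in M$. The $\Phi_t$ are commuting, weak\* continuous, idempotent contractions, with $\Phi_t(x+ty)=0$ and $\Phi_t(y)\ne0$. If $s\neq t$, then $\Phi_s\Phi_t$ annihilates both $x+sy$ and $x+ty$, so it annihilates $y$.

Choose $\varphi_t\in M_*$ with $\varphi_t(\Phi_t(y))=1$, and put $\psi_t=\varphi_t\circ\Phi_t\in M_*$. For distinct $s,t\in S$ we get $(\psi_t-\psi_s)(\Phi_t(y))=1$, so $\|\psi_t-\psi_s\|\ge1/\|y\|$. Since $M_*$ is separable, $S$ is countable. ∎
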